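\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\def\Proof{{\smallskip\noindent{\em Proof. }}}
\def\endProof{{\hfill$\Box$\medskip}}

\begin{document}

\title{Global existence and blow up\\ for interacting particles: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the two theorems of Biler and Brandolese on nonlocal
drift-diffusion systems: global existence with space-time decay for small data,
and blow up in every Besov space for some complex-valued data.
Each proof is a comparison with one explicit function.
Small solutions lie below a heat flow of $|u_0|$. The Fourier transform of a
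blowing up solution lies above that of a rational function of $u_0$.
We also correct a constant in the quantitative form of the blow up theorem.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}
\label{system}
\partial_t u_j=\Delta u_j+\nabla\cdot\Bigl(\sum_{h,k=1}^m c_{j,h,k}\,u_h\,(\nabla E_d*u_k)\Bigr),
\qquad u(0)=u_0,
\end{equation}
for $u=(u_1,\ldots,u_m)$ on $\R^d$, $d\ge2$. The coefficients belong to $L^\infty(\R^d)$,
the functions may take complex values, and $\Delta E_d=\delta$.
This class contains the Debye and Nernst--Planck systems. It also contains the equation
\begin{equation}
\label{grav}
\partial_t u=\Delta u+\nabla\cdot(u\nabla\varphi),\qquad \Delta\varphi=u,
\end{equation}
which describes self-gravitating particles and chemotaxis.

Biler and Brandolese \cite{BB} proved that small, well localized data give global
decaying solutions of \eqref{system}, and that some oscillating data give solutions of
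\eqref{grav} which leave all Besov spaces. Their existence proof splits the Duhamel
integral in space and in time and uses Lorentz spaces. It was carried over to the plane
in \cite{BB2}. Global solutions are also known for small data in pseudomeasure spaces
\cite{BCGK} and in the critical Morrey space \cite{LR}.
Their blow up proof follows Montgomery-Smith \cite{MS}, and tracks dyadic frequency
blocks along a convergent sequence of waiting times. Later applications of that
scheme include \cite{BB2,BC,BBB}.

Our purpose is to prove both theorems of \cite{BB} more simply. The first one reads as follows.

\begin{theorem}
\label{th1}
Let $d\ge3$. There is $\varepsilon>0$ such that, for every bounded $u_0$ with
$|x|^2|u_0(x)|\le\varepsilon$ a.e., problem \eqref{system} has a unique global mild
solution satisfying, for some $C\ge0$,
\[
|u(x,t)|\le \frac{C}{(1+|x|)^2}\qquad\hbox{and}\qquad |u(x,t)|\le\frac{C}{1+t}.
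\]
\end{theorem}

This covers both smallness conditions of \cite[Theorem 1.1]{BB}, and the scale invariant
one no longer requires constant coefficients. The boundedness of $u_0$, assumed in
\cite[Theorem 2.1]{BB}, is forced by the conclusion.
Section~\ref{sec global} treats the more general kernels of the latter theorem.

We take $e^{2t\Delta}|u_0|$ as the weight in the fixed point argument. The semigroup law
then reduces the bilinear estimate to $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$.
Bounding a solution by the heat flow of its datum is an idea that Weissler \cite{W} used for
the semilinear heat equation. Doubling the time to absorb a gradient is a standard device
in Gaussian estimates.

\medskip
The second theorem concerns the gravitational model.

\begin{theorem}
\label{th2}
Let $d\ge2$. There are a Schwartz function $u_0$, all of whose moments vanish, and a time
$t^*>0$ such that the solution of \eqref{grav} starting from $u_0$ satisfies
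$u(t^*)\notin\dot B^{r,q}_p(\R^d)$ for all $r\in\R$ and $1\le p,q\le\infty$.
\end{theorem}

As in \cite{BB,MS}, we use data with $\widehat u_0\ge0$. In the identity
$\nabla\cdot(u\nabla\varphi)=u^2+\nabla u\cdot\nabla\varphi$, the last term then has a
nonnegative Fourier transform, provided the frequencies lie in a suitable cone.
We drop this term, and check in three lines that the expansion in powers of $u_0$ of
\begin{equation}
\label{closed}
\frac{e^{-t}u_0}{\bigl(1-\frac16(e^{-t}-e^{-4t})\,u_0\bigr)^2}
\end{equation}
is a subsolution in the Fourier variables. This replaces the waiting times and the doubly
exponential constants of the dyadic scheme.
The profile $n\,6^{1-n}$ of the coefficients of \eqref{closed} is not new: it underlies
Jaquette's blow up result \cite{J} for $iu_t=u_{xx}+u^2$ on the circle.
Nakanishi and Wang \cite{NW} solve very general equations globally for data with Fourier
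support in a cone or a half space. In their Section~5 they obtain blow up for
one-dimensional periodic models, through the Cole--Hopf transform and a comparison
of Fourier modes. No result of these papers is used below.

The quantitative form of Theorem~\ref{th2} in \cite[Theorem 3.1]{BB} needs a correction.
Its amplitude threshold $2^{4/3}(2\pi)^d$ is too small, as we show by a counterexample in
Remark~\ref{rem constant}. In Section~\ref{sec blow} we prove it, for the same profiles and
the same time, with the threshold $6\cdot2^{4/3}(2\pi)^d$ and with the condition on the
Fourier support made explicit.

\paragraph{Notations.}
We write $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and
$\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}\,dx$.
The value of $C$ may change at each occurrence.
References to \cite{BB} are to its arXiv version of March 2006.

\section{Global solutions of the general system}
\label{sec global}

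Let $1<\alpha<d$. We replace $\nabla E_d$ by any measurable $K\colon\R^d\to\C^d$ such that
\begin{equation}
\label{K}
|K(x)|\le C\,R(x),\qquad R(x)\equiv|x|^{-d-1+\alpha}.
\end{equation}
Theorem~\ref{th1} is the case $\alpha=2$. A mild solution is a solution of
\begin{equation}
\label{IE}
u(t)=g_t*u_0+B(u,u)(t),
\end{equation}
where, with a scalar product understood in the outer convolution,\footnote{The scalar
equation of \cite{BB} has, in place of $\nabla g_t$, a kernel
$G=t^{-(d+1)/2}\Psi(x/\sqrt t)$, $\Psi\in{\cal S}$, which obeys the heat semigroup law.
That law says that $t^{-1/2}e^{t|\xi|^2}\widehat\Psi(\sqrt t\,\xi)$ does not depend on $t$.
Letting $t\to0$ shows that this function is linear in $\xi$. Hence $G=b\cdot\nabla g_t$ with
$b\in\C^d$, and that equation is a case of \eqref{IE}.}
\[
B(u,v)_j(t)=\sum_{h,k=1}^m\int_0^t\nabla g_{t-s}*\bigl(c_{j,h,k}\,u_h\,(K*v_k)\bigr)(s)\,ds .
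\]

Let $L^\infty_\alpha$ and $L^1_\alpha$ be the spaces of functions $f$ such that
$(1+|x|)^\alpha f$ belongs to $L^\infty$ and to $L^1$, respectively.
Let ${\cal E}_\alpha$ be the space of those $u\in{\cal C}((0,\infty),L^\infty_\alpha)$ for which
$(1+|x|)^\alpha u$ and $(1+t)^{\alpha/2}u$ are bounded on $\R^d\times(0,\infty)$.

\begin{theorem}
\label{th global}
Assume \eqref{K}. There is $\varepsilon>0$ such that, if $u_0\in L^\infty_\alpha$ and
$|x|^\alpha|u_0(x)|\le\varepsilon$ a.e., then \eqref{IE} has a solution $u\in{\cal E}_\alpha$.
It tends to $u_0$ in ${\cal D}'$ as $t\to0$, and
\begin{equation}
\label{dom}
|u(t)|\le 2^{1+d/2}\,g_{2t}*|u_0|.
\end{equation}
It is the only solution which is bounded in $L^\infty_\alpha$ on bounded time intervals.
\end{theorem}

We need two elementary bounds.

\begin{lemma}
\label{lem conv}
For all $t,\tau>0$,
\[
g_t*|\cdot|^{-\alpha}(x)\le C\,(|x|+\sqrt t)^{-\alpha},\qquad
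R*(|\cdot|+\tau)^{-\alpha}(x)\le C/\tau .
\]
\end{lemma}

\Proof
By scaling, we may take $t=\tau=1$. The first convolution is bounded, since
$|\cdot|^{-\alpha}\in L^1+L^\infty$. For $|x|\ge1$ it is at most
\[
(|x|/2)^{-\alpha}+g_1(x/2)\int_{|y|\le|x|/2}|y|^{-\alpha}\,dy\le C|x|^{-\alpha}.
\]
For the second one, $R$ is integrable on $\{|z|\le1\}$, and for $|z|>1$ we use
\[
R(z)(1+|x-z|)^{-\alpha}\le|z|^{-d-1}+(1+|x-z|)^{-d-1}.
\]
\endProof

\noindent{\em Proof of Theorem~\ref{th global}.}
We may assume $u_0\ne0$. Put $H(t)=g_{2t}*|u_0|>0$. Lemma~\ref{lem conv} gives
\begin{equation}
\label{H}
H(x,t)\le C\varepsilon\,(|x|+\sqrt t)^{-\alpha},\qquad\hbox{hence}\qquad
R*H(t)\le C\varepsilon\, t^{-1/2}.
\end{equation}
Let $X$ be the Banach space of measurable functions on $\R^d\times(0,\infty)$ with
$\|u\|_X=\sup|u|/H<\infty$. With $M=2^{d/2}$, we have
\[
g_t\le Mg_{2t},\qquad |\nabla g_t|\le Ct^{-1/2}g_{2t},\qquad g_{2(t-s)}*H(s)=H(t).
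\]
The first relation gives $\|g_t*u_0\|_X\le M$. The other two, with \eqref{H}, give for
$\|u\|_X,\|v\|_X\le1$
\[
|B(u,v)(t)|\le C\varepsilon\int_0^t(t-s)^{-1/2}s^{-1/2}\,g_{2(t-s)}*H(s)\,ds
=C\pi\varepsilon\,H(t).
\]
So $B$ has norm at most $C_0\varepsilon$ on $X$, with $C_0$ independent of $u_0$.
If $8MC_0\varepsilon\le1$, the right hand side of \eqref{IE} is a contraction of the closed ball
of radius $2M$. Its fixed point satisfies \eqref{dom}.
Since also $H\le\|u_0\|_{L^\infty}$, estimate \eqref{H} yields
\[
|u(x,t)|\le C\,(1+|x|+\sqrt t)^{-\alpha},
\]
which contains both decay estimates.

Continuity and uniqueness are routine. From $1+|x|\le(1+|y|)(1+|x-y|)$ we get
$L^1_\alpha*L^\infty_\alpha\subset L^\infty_\alpha$.
The kernels $g_t$ and $\nabla g_t$ are continuous in $t>0$ with values in $L^1_\alpha$, and
$\|\nabla g_t\|_{L^1_\alpha}\le C_Tt^{-1/2}$ for $t\le T$.
Lemma~\ref{lem conv} with $\tau=1$ gives $\|K*f\|_{L^\infty}\le C\|f\|_{L^\infty_\alpha}$.
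Thus $B(u,u)$ is the time convolution of an element of $L^1(0,T;L^1_\alpha)$ with a function
bounded in $L^\infty_\alpha$. It is therefore continuous in $L^\infty_\alpha$, and
$u\in{\cal E}_\alpha$. The same facts give, for $t\le T$,
\begin{equation}
\label{local}
\|B(u,v)(t)\|_{L^\infty_\alpha}\le
C_T\int_0^t(t-s)^{-1/2}\|u(s)\|_{L^\infty_\alpha}\|v(s)\|_{L^\infty_\alpha}\,ds .
\end{equation}
In particular $u(t)-g_t*u_0=O(\sqrt t)$, so $u(t)\to u_0$ in ${\cal D}'$.
Finally, let two solutions be bounded in $L^\infty_\alpha$ on $[0,T]$ and agree up to time $t_0$.
By \eqref{local}, the supremum $N$ of the norm of their difference on
$[t_0,t_0+\tau]\cap[0,T]$ satisfies $N\le C\sqrt\tau\,N$, with $C$ independent of $t_0$.
Hence $N=0$ for a fixed small $\tau$, and finitely many such steps cover $[0,T]$.
\endProof

\begin{remark}
\begin{rm}
Faster decay of the datum passes to the solution through \eqref{dom}, with no further
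smallness assumption. If $u_0\in L^\infty_\theta$ with $\alpha<\theta<d$, the first bound of
Lemma~\ref{lem conv}, with exponent $\theta$, gives $|u|\le C(1+|x|+\sqrt t)^{-\theta}$.
If $u_0\in L^1$, then $|u|\le C(1+t)^{-d/2}$.
\end{rm}
\end{remark}

\section{Blow up in the gravitational model}
\label{sec blow}

As in \cite{BB}, we understand \eqref{grav} through the Fourier transform.
For $v_t=(2\pi)^{-d}\,\widehat u(\cdot,t)$, the Duhamel formula becomes
\begin{equation}
\label{FE}
v_t(\xi)=e^{-t|\xi|^2}v_0(\xi)+Q(v,v)_t(\xi),
\end{equation}
where
\[
Q(v,\tilde v)_t(\xi)=\int_0^t\!\!\int e^{-(t-s)|\xi|^2}\,\frac{\xi\cdot\eta}{|\eta|^2}\,
v_s(\xi-\eta)\,\tilde v_s(\eta)\,d\eta\,ds .
\]
A solution on $[0,T]$ is a measurable function $v$ such that, for each $t\in[0,T]$, $v_t$ is
locally integrable and \eqref{FE} holds for a.e.\ $\xi$.

Write $\xi=(\xi_1,\xi')$ and let $\Gamma=\{\xi\colon\xi_1\ge|\xi'|\}$.
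This cone is stable under addition, and any two of its vectors have a nonnegative scalar
product. We call $v$ \emph{admissible} if each $v_t$ is nonnegative and vanishes outside $\Gamma$.
The sign of the nonlinearity depends on such a support condition, which is also
a hypothesis of \cite[Lemma 3.1]{BB}.

\begin{lemma}
\label{lem cone}
If $v$ and $\tilde v$ are admissible, then $Q(v,\tilde v)$ vanishes outside $\Gamma$, and
\[
Q(v,\tilde v)_t(\xi)\ge\int_0^te^{-(t-s)|\xi|^2}(v_s*\tilde v_s)(\xi)\,ds\ge0 .
\]
\end{lemma}

\Proof
The integrand of $Q$ vanishes unless $\eta$ and $\zeta=\xi-\eta$ lie in $\Gamma$.
In that case $\xi\in\Gamma$ and $\xi\cdot\eta/|\eta|^2=1+\zeta\cdot\eta/|\eta|^2\ge1$.
\endProof

We use the data of \cite{BB}. Let $D$ be the closed ball of radius $1/4$ centred at $3e_1/4$, and let
\begin{equation}
\label{data}
u_0=Aw_0,\quad A>0,\quad w_0\in{\cal S}(\R^d),\quad \widehat w_0\ge0,\quad
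\hbox{supp}\,\widehat w_0\subset D,\quad \|\widehat w_0\|_{L^1}=1 .
\end{equation}
All moments of $u_0$ vanish, because $\widehat u_0=0$ near the origin.
Put $a=(2\pi)^{-d}A$, and let $W_n$ be the $n$-th convolution power of $\widehat w_0$.
Then $v_0=aW_1$, and $W_n$ is a probability density supported in
\begin{equation}
\label{supp}
nD\subset\Gamma\cap\{n/2\le\xi_1\le|\xi|\le n\}.
\end{equation}

These data have a global admissible solution, namely
\begin{equation}
\label{series}
v=\sum_{n\ge1}v^{(n)},\qquad v^{(1)}_t=e^{-t|\xi|^2}v_0,\qquad
v^{(n)}=\sum_{j=1}^{n-1}Q\bigl(v^{(n-j)},v^{(j)}\bigr).
\end{equation}
Indeed, by induction $v^{(n)}$ is continuous, nonnegative and supported in $nD$, so the sum is
locally finite. It is the only admissible solution vanishing for $\xi_1<1/2$: for such a solution,
\eqref{FE} determines the values in $\{\xi_1<(n+1)/2\}$ from those in $\{\xi_1<n/2\}$.

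The usual local theory gives this same solution. Let $Y=L^1\cap L^\infty$.
Since $\|\nabla E_d*f\|_{L^\infty}\le C\|f\|_Y$, the norm of $B$ on $L^\infty(0,\tau;Y)$ is
$O(\sqrt\tau)$. So a mild solution $u$ bounded in $Y$ on $[0,T]$ exists for small $T$.
Whenever it exists, $[0,T]$ splits into finitely many intervals on each of which $u$ is the limit
of the Picard iterates. Their Fourier transforms converge uniformly. The iteration preserves
admissibility, by Lemma~\ref{lem cone}, and also the vanishing for $\xi_1<1/2$.
Hence $(2\pi)^{-d}\widehat u$ is given by \eqref{series}.
This covers the local solutions in $L^\infty_\theta$, $\theta>d$, of \cite{BB}.
The same reasoning applies to solutions obtained by iteration in pseudomeasure spaces.

To define the Besov norms, fix a nonnegative $\chi\in{\cal C}^\infty_c(\R^d\setminus\{0\})$ with
$\chi\ge1$ on $\{1/2\le|\xi|\le1\}$, and set
\[
\widehat{\Delta_kf}=\chi(2^{-k}\cdot)\widehat f,\qquad
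\|f\|_{\dot B^{r,\infty}_\infty}=\sup_{k\in\Z}2^{rk}\|\Delta_kf\|_{L^\infty}.
\]
This makes sense whenever $\widehat f$ is locally integrable.
By Bernstein's inequality, $\dot B^{r,q}_p$ and the Triebel--Lizorkin space $\dot F^{r,q}_p$
embed in $\dot B^{r-d/p,\infty}_\infty$. By H\"older's inequality, $L^p$ embeds in
$\dot B^{-d/p,\infty}_\infty$ for $1\le p\le\infty$.
Theorem~\ref{th2}, and the blow up of all these norms, therefore follow from the next statement
applied to \eqref{series}.

\begin{theorem}
\label{th blow}
Let $u_0$ be as in \eqref{data}, and let $v=(2\pi)^{-d}\widehat u$ be any admissible solution of
\eqref{FE} on $[0,T]$. Set
\[
\rho(t)=\frac a6\,(e^{-t}-e^{-4t}),\qquad c_n(t)=a\,n\,e^{-t}\rho(t)^{n-1}.
\]
Then $v_t\ge\sum_{n\ge1}c_n(t)W_n$ for $0\le t\le T$. At every such time with $\rho(t)>1$,
\[
\|u(t)\|_{\dot B^{r,\infty}_\infty}=\infty\qquad\hbox{for all } r\in\R .
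\]
The condition $\rho(t^*)>1$ holds for $t^*=\log(2^{1/3})$ whenever $A>6\cdot2^{4/3}(2\pi)^d$.
\end{theorem}

\Proof
We have $c_1(t)=ae^{-t}$. For $n\ge2$ we have $c_n(0)=0$ and, since $3-n\le1$ and
$\sum_{j=1}^{n-1}j(n-j)=(n^3-n)/6$,
\begin{align}
c_n'+n^2c_n&=a\,n(n-1)\,e^{-t}\rho^{n-2}\bigl((n+1)\rho+\rho'\bigr)\nonumber\\
&=\frac{a^2}6\,n(n-1)\,e^{-t}\rho^{n-2}\bigl(ne^{-t}+(3-n)e^{-4t}\bigr)\nonumber\\
&\le a^2e^{-2t}\rho^{n-2}\,\frac{n^3-n}{6}=\sum_{j=1}^{n-1}c_jc_{n-j}.\label{sub}
\end{align}

We show by induction on $N$ that $v_t\ge\sum_{n\le N}c_n(t)W_n$ for all $t\in[0,T]$.
For $N=0$ this says that $v\ge0$. Assume it for some $N$, and insert it in the lower bound of
Lemma~\ref{lem cone}. We keep the products $W_j*W_{n-j}=W_n$ with $n\le N+1$, and use that
$|\xi|\le n$ on the support of $W_n$. By \eqref{FE} and \eqref{sub},
\begin{align*}
v_t&\ge ae^{-t}W_1+\sum_{n=2}^{N+1}W_n\int_0^te^{-n^2(t-s)}\sum_{j=1}^{n-1}c_j(s)c_{n-j}(s)\,ds\\
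&\ge c_1(t)W_1+\sum_{n=2}^{N+1}W_n\int_0^t\frac{d}{ds}\Bigl(e^{-n^2(t-s)}c_n(s)\Bigr)\,ds
=\sum_{n=1}^{N+1}c_n(t)W_n .
\end{align*}
This proves the lower bound.

Now let $n=2^k$, $k\ge0$. By \eqref{supp}, $\chi(\xi/n)\ge1$ on the support of $W_n$. Therefore
\[
2^{rk}\|\Delta_ku(t)\|_{L^\infty}\ge n^r\,\Delta_ku(0,t)
=n^r\!\int\chi(\xi/n)\,v_t(\xi)\,d\xi\ge a\,e^{-t}\,n^{r+1}\rho(t)^{n-1},
\]
which is unbounded in $k$ if $\rho(t)>1$. Finally, $\rho(t^*)=a/(6\cdot2^{4/3})$.
\endProof

\begin{remark}
\begin{rm}
When $\rho(t)>1$, the mass of the nonnegative function $v_t$ in $\{|\xi|\le n\}$ grows
exponentially with $n$. So $u(t)$ is not even a tempered distribution. This is why temperedness
is not part of our definition of a solution.
\end{rm}
\end{remark}

\begin{remark}
\label{rem constant}
\begin{rm}
In \cite[Theorem 3.1]{BB}, blow up at $t^*$ is asserted for all data \eqref{data} with $a>2^{4/3}$.
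The induction there starts from the lower bound $2^6Ae^{-t}\widehat w_0$, while the linear term
provides only $Ae^{-t}\widehat w_0$. Compensating for this factor leads to the condition
$a>64\cdot2^{4/3}$, a range contained in that of Theorem~\ref{th blow}.

Some correction is unavoidable: \emph{for each $a<3$ there is a datum \eqref{data} whose solution
is bounded on $\R^d\times[0,\infty)$}, and $2^{4/3}<3$.
To see this, choose $\kappa\in(0,1)$ with $\lambda\equiv a/(3\kappa^3)<1$, and take $\widehat w_0$
supported in $D\cap\{\xi_1\ge\kappa\}$. The term $v^{(n)}$ of \eqref{series} is then supported in
$\{\kappa n\le|\xi|\le n\}$, and $\xi\cdot\eta/|\eta|^2\le n/(\kappa j)$ in
$Q(v^{(n-j)},v^{(j)})$. Put $b_n(t)=\|v^{(n)}_t\|_{L^1}/n$. Then $b_1(t)\le ae^{-\kappa^2t}$ and,
after symmetrizing in $j$ and $n-j$,
\[
b_n(t)\le\frac n{2\kappa}\int_0^te^{-\kappa^2n^2(t-s)}\sum_{j=1}^{n-1}b_j(s)b_{n-j}(s)\,ds,
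\qquad n\ge2 .
\]
Thus $b_1\le3\kappa^3\lambda$ and
\[
b_2\le\frac{a^2}{2\kappa^3}\bigl(e^{-2\kappa^2t}-e^{-4\kappa^2t}\bigr)
\le\frac{a^2}{8\kappa^3}\le2\kappa^3\lambda^2 .
\]
If $n\ge3$ and $b_j\le2\kappa^3\lambda^j$ for $2\le j<n$, the sum under the integral is at most
$(12+4(n-3))\kappa^6\lambda^n=4n\kappa^6\lambda^n$. Hence $b_n\le2\kappa^3\lambda^n$ as well.
It follows that
\[
\|u(t)\|_{L^\infty}\le\|v_t\|_{L^1}\le a+2\sum_{n\ge2}n\lambda^n<\infty
\qquad\hbox{for all }t\ge0 .
\]
This solution is tempered, has $\widehat u\ge0$, and has a finite $\dot B^{0,\infty}_\infty$ norm
at every time.
\end{rm}
\end{remark}

\end{document}
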